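# Energy barriers of meshed and cyclic power grids: sharp bounds and the closest unstable equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy barrier around the synchronous state measures how large a disturbance a power grid is guaranteed to survive. Xi, Dubbeldam and Lin showed that a ring of alternating generators and consumers has a higher barrier than a tree with the same line load, and observed this numerically for heterogeneous rings. We prove a comparison of this kind for every network, with arbitrary couplings and injections. The gain due to cycles is bounded below in terms of an effective resistance, with the best possible constant. The barrier is also at least twice the threshold given by the existing convex energy certificates, and the factor two is optimal. Whenever the barrier is below 5/4 of that of the weakest line in isolation, we determine it exactly by convex programs. Finally, for rings of identical lines with arbitrary injections, we reduce the exact barrier to three scalar equations, and we derive a Brownian limit law for random injections.

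## 1 Introduction

After a fault has been cleared, the generators of a power grid must return to a common frequency. Direct methods guarantee this by comparing the energy of the disturbed state with that of the closest unstable equilibrium [2, 3]. The difficulty lies in finding this equilibrium, since a meshed grid can have exponentially many equilibria.

Xi, Dubbeldam and Lin [1] studied the barrier on rings. For alternating injections $\pm P$ they proved that it equals the barrier of a tree line with the same load plus a positive term of order $1/N$. For heterogeneous injections they enumerated the type-1 saddles in $O(N^3)$ operations and reached similar conclusions by simulation. The saddles of rings without injections are known in detail [4, 5], as are the phase-slip barriers of uniform Josephson rings [6]. Stable states of heterogeneous rings have been classified by their loop flows [7, 8].

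On general networks, efficient certificates use the region where all phase differences are at most $\pi/2$, on which the potential is convex. This approach is due to Backhaus *et al.* [9]. Chertkov [11, Theorem 14] recently expressed the resulting threshold as the minimum of two convex programs per line. Vu and Turitsyn [10] work on a larger polytope, where the minimization is nonconvex. Their closed-form bound, applied to the energy, retains only the tree barrier of one line. Effective resistance has also been used to determine the type of a given equilibrium [12].

Our aim is to obtain the barrier itself, or sharp bounds on it, without any symmetry of the injections. We give a convex certificate that is at least twice the threshold of [9, 11]. It exceeds the tree barrier unless that barrier is already exact. We then identify the closest unstable equilibrium in two settings: any network whose weakest line lies only on cycles of high resistance, and any ring of identical lines. All results are analytical.

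Section 2 defines the model and the barrier. Section 3 treats general networks, Section 4 treats rings, and Section 5 concludes. The proofs are in Appendices A–C, and Appendix D describes the algorithms.

## 2 The model and its energy barrier

On a connected network with $n\ge2$ nodes and $L$ lines, consider the swing equations

$$m_i\ddot\delta_i+\alpha_i\dot\delta_i+\sum_jK_{ij}\sin(\delta_i-\delta_j)=P_i ,\tag{1}$$

with $m_i,\alpha_i>0$, $\sum_iP_i=0$, and coupling $K_e=K_{ij}>0$ on each line $e=(i,j)$. We fix a *cohesive* synchronous state $\delta^s$, meaning that every phase difference $\theta_e=\delta_i^s-\delta_j^s \pmod{2\pi}$ lies in $(-\pi/2,\pi/2)$. Its winding numbers are arbitrary.

Each line has two directions $e$ and $\bar e$, with $\theta_{\bar e}=-\theta_e$. Minima over $e$ run over all $2L$ directed lines, while sums count each line once.

For $u=\delta-\delta^s\in\mathbb R^n$ put $x_e=u_i-u_j$. These vectors $x$ form a linear space $X$. The potential energy relative to $\delta^s$ is

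$$V(x)=\sum_f\varphi_f(x_f),\qquad \varphi_e(y)=K_e\big[\cos\theta_e-\cos(\theta_e+y)-y\sin\theta_e\big].\tag{2}$$

Equilibria are the critical points of $V$ on $X$. An equilibrium is a *type-1 saddle* if its Hessian is nonsingular with exactly one negative eigenvalue. A line is *overloaded* at $x$ if $|\theta_e+x_e|>\pi/2$.

Let $C(h)$ be the connected component of $\{V<h\}$ containing $0$. The *energy barrier* is

$$H=\sup\{h>0:\ C(h)\text{ is bounded and contains no equilibrium other than }0\}.$$

This is the critical energy of the closest-equilibrium method [3], defined without nondegeneracy assumptions. It is finite, because shifting one phase by $2\pi$ gives another equilibrium. The total energy $\frac12\sum m_i\dot\delta_i^2+V$ does not increase. By LaSalle's principle, a solution starting in $C(H)$ with total energy below $H$ therefore returns to the synchronous state.

Upper bounds on $H$ will come from the following consequence of the definition.

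**(U)** If an equilibrium $x\ne0$ is joined to $0$ by a path on which $V\le V(x)$, then $H\le V(x)$.

For each directed line define

$$c_e=K_e\cos\theta_e,\qquad a_e=\pi-2\theta_e,\qquad \tau_e=\varphi_e(a_e)=2c_e-K_ea_e\sin\theta_e .$$

Thus $\tau_e$ is the barrier that line $e$ would have in a tree at the same load. Its two directions give the quantities $\Delta V_I^T$ and $\Delta V_{II}^T$ of [1]. We put $\tau=\min_e\tau_e$ and call a line attaining $\tau$ a *weakest* line.

Finally, $R_e$ is the effective resistance between the ends of $e$ after $e$ is removed, with conductances $c_f$. It is infinite exactly when $e$ is a bridge. Dirichlet's principle states that

$$\min\Big\{\sum_{f\ne e}c_fx_f^2:\ x\in X,\ x_e=t\Big\}=\frac{t^2}{R_e}.\tag{3}$$

## 3 Nonlinear stability of general networks

### 3.1 A lower bound for every network

Let $\mathcal P=\{x\in X: x_e\le a_e\text{ for all }e\}$, the polytope used in [10]. The set where no line is overloaded is exactly $\frac12\mathcal P$. The threshold of [9, 11] is

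$$H_c=\min\{V(x):x\in\partial(\tfrac12\mathcal P)\}.$$

Let $\hat\varphi_f$ be the largest convex function below $\varphi_f$ on $[-a_{\bar f},a_f]$, and define

$$B=\min_eB_e,\qquad B_e=\min\Big\{\sum_f\hat\varphi_f(x_f):\ x\in\mathcal P,\ x_e=a_e\Big\}.$$

An infeasible program has value $+\infty$. Like $H_c$, the number $B$ is obtained from $2L$ convex programs.

**Theorem 3.1.** *For every network and every cohesive state, $C(B)=\{x\in\mathcal P:V(x)<B\}$, and*

$$H\ \ge\ B\ \ge\ \max\Big\{\,2H_c,\ \ \min_e\Big(\tau_e+\frac{a_e^2}{6R_e}\Big)\Big\}.\tag{4}$$

*If some weakest line is a bridge, then $H=B=2H_c=\tau$. Otherwise $H>\tau$.*

The proof is in Appendix A. The bridge case shows that the factor $2$ is optimal. The constant $1/6$ is optimal too, as the example in Section 4.1 shows.

**Remark I.** An energy below $H_c$ also guarantees that no line is overloaded during the transient. An energy below $B$ guarantees the return to synchrony, but allows temporary overloads.

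### 3.2 The exact barrier when the weakest line has a weak bypass

Prescribe the deviation of one line and let the others relax. For $t\ge0$ put

$$W_e(t)=\min\Big\{\sum_{f\ne e}\varphi_f(x_f):\ x\in X,\ x_e=t,\ |\theta_f+x_f|\le\tfrac\pi2\text{ for }f\neq e\Big\},\qquad g_e=\varphi_e+W_e .$$

This is a convex program. On the interval $J_e=\{t\ge0:W_e(t)<\tau/2\}$ it has a unique minimizer $x^e(t)$, which is an equilibrium exactly when $g_e'(t)=0$ (Appendix B).

Let $t_e$ be the first positive zero of $g_e'$ in $J_e$. Put $S_e=g_e(t_e)$, or $S_e=\infty$ if there is no such zero, and let $S=\min_eS_e$.

**Theorem 3.2.** *(a) For every network and every cohesive state,*

$$\min\{H,\tfrac54\tau\}=\min\{S,\tfrac54\tau\}.$$

*If $H<\frac54\tau$, then $H$ is attained at a type-1 saddle $x^e(t_e)$ with exactly one overloaded line.*

*(b) Define $\Lambda$ and $\eta\geq 0$ by*

$$\Lambda=\min_e\Big(\tau_e+\frac{a_e^2}{2R_e}\Big)=(1+\eta)\tau .$$

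*There are absolute constants $\eta_0,C_0>0$ such that $\eta\le\eta_0$ implies $H=S$ and*

$$|H-\Lambda|\le C_0\,\eta^{3/2}\tau .\tag{5}$$

*If all couplings are equal, $\eta^{3/2}$ can be replaced by $\eta^2$.*

The proof is in Appendix B. By part (a), one bisection per directed line either finds the barrier or certifies $H\ge\frac54\tau$ (Appendix D).

For a weakest line, Lemma A.1(ii) gives $\eta\le3/(c_eR_e)$. Part (b) therefore applies as soon as one weakest line has a bypass of high resistance, whatever the rest of the network looks like.

**Remark II.** On the alternating ring of [1], $|\sin\theta_e|=P/2K$ and $R_e=(N-1)/c_e$. Part (b) gives

$$H=\tau+\frac{\sqrt{4K^2-P^2}}{N-1}\Big(\frac\pi2-\arcsin\frac P{2K}\Big)^2+O\Big(\frac{\tau}{N^2}\Big).$$

This is the expansion of $\Delta V_I$ in [1], now with an error that is uniform up to the loading limit $P=2K$.

## 4 Nonlinear stability of ring networks

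### 4.1 The exact barrier for arbitrary injections

Consider a ring of $N\ge3$ lines with common coupling $K$, all oriented the same way. Write $s_i=\sin\theta_i$ and $y_i=\theta_i+x_i$. The state space is the hyperplane $\sum_iy_i=M$, where $M=\sum_i\theta_i$, and

$$V=K\sum_i\big[\cos\theta_i-\cos y_i-s_i(y_i-\theta_i)\big].$$

The positions of the lines on the ring play no role here, so we relabel them to have $s_1\ge\dots\ge s_N$.

A point is an equilibrium exactly when $\sin y_i-s_i$ takes the same value $j$ for all $i$. As in [1, 7, 8], we use this loop flow as a parameter. For $j\in[j_-,j_+]=[-1-s_N,\,1-s_1]$ put $\gamma_i(j)=\arcsin(s_i+j)$ and

$$\begin{aligned}
y^+(j)&=(\pi-\gamma_1,\ \gamma_2,\dots,\gamma_{N-1},\ \gamma_N),\\
y^-(j)&=(\gamma_1,\ \gamma_2,\dots,\gamma_{N-1},\ -\pi-\gamma_N),\\
y^\pm(j)&=(\pi-\gamma_1,\ \gamma_2,\dots,\gamma_{N-1},\ -\pi-\gamma_N).
\end{aligned}$$

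For $\ast\in\{+,-,\pm\}$ let $G_\ast(j)=\sum_iy_i^\ast(j)-M$. Let $\mathcal E$ be the set of equilibria $y^\ast(j)$ with $G_\ast(j)=0$.

**Theorem 4.1.** *For every cohesive state of the ring, $\mathcal E$ is nonempty and*

$$H=\min_{y\in\mathcal E}V(y).$$

*Each of $G_+$ and $G_-$ has at most one zero. The function $G_\pm$ is constant or has at most three zeros.*

The proof is in Appendices C and D. Only the two lines of extreme signed load need ever be overloaded. Each bisection step for the three equations costs $O(N)$ operations. Unlike the procedure of [1], no test is needed to decide whether a saddle lies on the stability boundary.

**Example.** The third family cannot be omitted. Take $N=4$ with phase differences $(\theta,0,0,-\theta)$, where $0<\theta<\pi/2$, and put $s=\sin\theta$. Then

$$G_+(j_-)=2\arcsin\sqrt{1-s}-2\arcsin(1-s)>0 .$$

By Step 1 of Appendix C, $G_+$ has no zero, and by symmetry neither has $G_-$. The function $G_\pm(j)=2\arcsin j-\arcsin(j+s)-\arcsin(j-s)$ is strictly decreasing and vanishes at $0$. Hence $H=2\tau$, and two lines are overloaded at the closest equilibrium.

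For the weakest lines, $R_e=1/c_e+2/K$, so $a_e^2/(6R_e\tau)\to1$ as $\theta\to\pi/2$. All other directed lines have $\tau_f\ge2K$. Thus $1/6$ cannot be increased in (4).

**Remark III.** Suppose every line lies on at most one cycle, and the couplings are constant on each cycle. Then $V$ is a sum of independent potentials, one for each cycle and each bridge. Each summand is nonnegative on its own set $C(H)$, so the barrier is the least of the individual barriers. Theorem 4.1 thus solves these networks as well.

### 4.2 The heterogeneous model

In the heterogeneous model of [1], $N$ is even and $P_i=(-1)^{i+1}P+\xi_i$ for $i<N$. The $\xi_i$ are independent centered Gaussians of variance $\sigma^2$, and $P_N$ restores the balance.

Let $p=P/2K\in[0,1)$ and $\sigma=\kappa K/\sqrt N$. We realize the noise as $\xi_1+\dots+\xi_i=-\kappa K\beta(i/N)$, where $\beta$ is a standard Brownian motion. Let $\Omega$ be the event that some $\nu$ satisfies

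$$s_*:=p+\max_{0\le t\le1}|\kappa\beta(t)-\nu|<1,\qquad\int_0^1\big[\arcsin(\kappa\beta-\nu+p)+\arcsin(\kappa\beta-\nu-p)\big]dt=0 .$$

Such a $\nu$ is unique, and the probability of $\Omega$ tends to $1$ as $\kappa\to0$.

**Corollary 4.2.** *Almost surely on $\Omega$, a cohesive state with winding number zero exists for all large even $N$, and its barrier satisfies*

$$H\longrightarrow 2K\Big(\sqrt{1-s_*^2}-s_*\arccos s_*\Big).$$

*Proof.* Label the lines in their order along the ring. Power balance gives $s_i=(-1)^{i+1}p+\kappa\beta(\frac{i-1}N)-\nu_N$ for some $\nu_N$, and zero winding means $\sum_i\arcsin s_i=0$. After multiplication by $2/N$, this sum converges to the integral above for every value of $\nu_N$ near $\nu$. Both are strictly decreasing in that parameter, so a root $\nu_N\to\nu$ exists.

By continuity of $\beta$, $\max_i|s_i|\to s_*$. Hence $\tau$ tends to the stated positive limit. Since $R_e\ge(N-1)/K$, we have $\eta=O(1/N)$, and (5) applies. ∎

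For large rings the barrier thus depends on size and disorder through $\sigma\sqrt N/K$. This accounts for the finding in [1] that larger rings are more sensitive to heterogeneity.

## 5 Conclusion

The advantage of cycles over trees holds on every network, and it is quantified by the resistance $R_e$ of the bypass of a line. The gain is at least $a_e^2/(6R_e)$ in the sense of (4), and it approaches $a_e^2/(2R_e)$ for a weak bypass. The convex energy threshold can always be doubled at no extra cost. The barrier is determined exactly whenever it is below $\frac54\tau$, and on all rings of identical lines.

These results assume lossless lines, fixed voltages and a cohesive operating point. For a general network with $H\ge\frac54\tau$ we obtain only bounds. Our comparison with earlier certificates concerns the energy function: other Lyapunov functions [10] can certify states whose energy exceeds $H$.

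## Appendix A. Single-line inequalities and proof of Theorem 3.1

We omit the index $e$ where no confusion can arise. From (2),

$$\varphi(y)=c\big[1-\cos y-(y-\sin y)\tan\theta\big],\qquad \varphi'(y)=2K\sin\tfrac y2\,\cos\big(\theta+\tfrac y2\big).\tag{A1}$$

So $\varphi'(y)$ has the sign of $y$ on $(-a_{\bar e},a_e)$. Since $\varphi'(a-y)=\varphi'(y)$, we have $\varphi(a-y)=\tau_e-\varphi(y)$. In particular $\varphi(a/2)=\tau_e/2$.

The function $(1-b\cot b)/b^2$ has a power series with nonnegative coefficients. It increases on $(0,\pi)$, starts at $1/3$, and equals $4/\pi^2$ at $\pi/2$. With $\mu_e=\pi/2-|\theta_e|$, this gives

$$\tau\le\min(\tau_e,\tau_{\bar e})=2c_e(1-\mu_e\cot\mu_e)\le\frac8{\pi^2}c_e\mu_e^2 .\tag{A2}$$

**Lemma A.1.** *For $-a_{\bar e}\le y\le a_e$:*

1. *(i) $\varphi(y)\ge2\varphi(y/2)$;*
2. *(ii) $\varphi(y)\ge cy^2/6$;*
3. *(iii) if also $|\theta+y|\le\pi/2$, then $y^2\varphi''(y)\le2y\varphi'(y)\le6\varphi(y)$.*

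*Proof.* Reversing the line if necessary, assume $0<y\le a_e$. Then $|\theta+y/2|\le\pi/2$, and (i) follows from the identity

$$\varphi(y)-2\varphi(y/2)=2K\big(1-\cos\tfrac y2\big)\cos\big(\theta+\tfrac y2\big).$$

For (ii), insert $\tan\theta\le\cot(y/2)$ in (A1). This gives $\varphi(y)/c\ge2-y\cot(y/2)\ge y^2/6$.

For (iii), concavity of the cosine on $[-\pi/2,\pi/2]$ gives

$$\varphi'(y)=K\int_0^y\cos(\theta+u)\,du\ge\tfrac12Ky\cos(\theta+y)=\tfrac12y\varphi''(y).$$

Hence $(3\varphi-y\varphi')'=2\varphi'-y\varphi''\ge0$, and integration gives the second inequality. ∎

*Proof of Theorem 3.1.* At every $x\ne0$ in the interior of $\mathcal P$, we have $\sum_fx_f\varphi_f'(x_f)>0$. So $V$ increases along rays, and $0$ is the only equilibrium there. On $\partial\mathcal P$ we have $V\ge B$. This proves the description of $C(B)$ and the bound $H\ge B$.

The functions $2\varphi_f(y/2)$ and $c_fy^2/6$ are convex on $[-a_{\bar f},a_f]$. By Lemma A.1, both lie below $\hat\varphi_f$. The first equals $\tau_f$ at $a_f$, so $\hat\varphi_f(a_f)=\tau_f$.

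Let $x\in\mathcal P$ with $x_e=a_e$. Since $x/2\in\partial(\frac12\mathcal P)$,

$$\sum_f\hat\varphi_f(x_f)\ge2V(x/2)\ge2H_c .$$

By (3), also

$$\sum_f\hat\varphi_f(x_f)\ge\tau_e+\frac16\sum_{f\ne e}c_fx_f^2\ge\tau_e+\frac{a_e^2}{6R_e}.$$

This proves (4). If no weakest line is a bridge, the last term in (4) exceeds $\tau$.

If a weakest line $e$ is a bridge, raise $x_e$ from $0$ to $a_e$ with all other deviations zero. This path ends at an equilibrium, so $H\le\tau$ by (U). On the other hand, $\varphi_f(a_f/2)\ge\tau/2$ for all $f$ gives $2H_c\ge\tau$. ∎

## Appendix B. Proof of Theorem 3.2

The function $W_e$ is convex and nonnegative with $W_e(0)=0$, so it is nondecreasing. A line with phase difference $\pm\pi/2$ has energy at least $\tau/2$. For $t\in J_e$, the inequality constraints are therefore inactive.

The minimizer $x^e(t)$ is unique by strict convexity, and smooth in $t$ by the implicit function theorem. By compactness, this branch continues until $W_e$ reaches $\tau/2$. It is stationary in all directions with $x_e=0$, so it is an equilibrium exactly when $g_e'(t)=0$.

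Writing $x=x^e(t)$, stationarity gives

$$tW_e'(t)=\sum_{f\ne e}x_f\varphi_f'(x_f),\qquad W_e''(t)=\min_{\zeta\in X,\ \zeta_e=1}\ \sum_{f\ne e}\varphi_f''(x_f)\zeta_f^2 .$$

Taking $\zeta=x/t$ and using Lemma A.1(iii), we obtain

$$t^2W_e''(t)\le2tW_e'(t)\le6W_e(t).\tag{B1}$$

Comparing a potential with its radial derivative in this way is a familiar device in critical point theory [13].

Since $g_e'>0$ on $(0,a_e)\cap J_e$, we have $t_e\ge a_e$ and $S_e\ge\tau_e+W_e(a_e)$. The potential increases along the branch up to $t_e$, so (U) gives $H\le S$.

**Lemma B.1.** *Suppose $\tau_e<\frac54\tau$. Put $z=\frac14\min(a_e,\pi)$ and $\bar t_e=a_e+z$. Then:*

1. *(i) $\varphi_e>\frac34\tau$ on $[a_e,\bar t_e]$;*
2. *(ii) if $\bar t_e\in J_e$ and $g_e'(\bar t_e)\ge0$, then $g_e(\bar t_e)>\frac54\tau$;*
3. *(iii) $g_e''<0$ at every zero of $g_e'$ in $[a_e,\bar t_e]\cap J_e$.*

*Proof.* We have $\mu_e\le2z\le\pi/2$ and $a_e\ge4z$. By (A2) and Lemma A.1(ii),

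$$\tau\le\frac{32}{\pi^2}cz^2\le2c,\qquad\tau_e\ge\frac83cz^2 .$$

Also $-2\pi c\tan\theta=\tau_e-\tau_{\bar e}<\tau/4\le c/2$. If $\theta\ge0$, then $\tan\theta=\cot2z$. In all cases,

$$-\frac1{4\pi}<\tan\theta\le\frac1{2z}.$$

Define the drop beyond the top of the well,

$$D(y)=\tau_e-\varphi(a_e+y)=\varphi(-y)=c\big[1-\cos y+(y-\sin y)\tan\theta\big].$$

For $0\le y\le z\le\pi/4$, use $0.9y\le\sin y\le y$, $1-\cos y\le y^2/2$, $y-\sin y\le y^3/6$ and $\cos y\ge0.7$. These give

$$D(y)\le\tfrac7{12}cz^2,\qquad0.86\,cy\le D'(y)\le1.25\,cy,\qquad D''(y)\ge0.6\,c .\tag{B2}$$

In particular $D\le\frac7{32}\tau_e<\frac14\tau_e$, which proves (i).

For (ii), $g_e'(\bar t_e)\ge0$ means $W_e'(\bar t_e)\ge D'(z)$. By (B1) and $\bar t_e\ge5z$,

$$g_e(\bar t_e)\ge\tau_e-D(z)+\tfrac53zD'(z)\ge\tau+0.85\,cz^2\ge\Big(1+\frac{0.85\,\pi^2}{32}\Big)\tau>\tfrac54\tau .$$

For (iii), let $t=a_e+y$ be a zero, so that $W_e'(t)=D'(y)$ and $t\ge5y$. Then (B1) and (B2) give

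$$g_e''(t)\le-D''(y)+2D'(y)/t\le-0.6c+0.5c<0 .\qquad∎$$

*Proof of part (a).* Let $h=\min\{S,\frac54\tau\}$. Since $H\le S$, it suffices to show $H\ge h$.

We first choose a threshold $b_e\ge a_e$ for each directed line. If $g_e(a_e)\ge h$, take $b_e=a_e$. Otherwise $\tau_e<\frac54\tau$, and Lemma B.1 applies. As long as $t\in[a_e,\bar t_e]$ and $g_e(t)\le h$, part (i) gives $W_e(t)<\tau/2$, so the branch continues. As long as $g_e<h\le S_e$, we have $g_e'>0$. By part (ii), $g_e$ must therefore reach $h$ at a first point $b_e<\bar t_e$.

In both cases,

$$g_e(b_e)\ge h,\qquad\varphi_e>\tfrac34\tau\text{ on }[a_e,b_e],\qquad g_e'>0\text{ on }[a_e,b_e).$$

Let $\mathcal Q=\{x\in X:x_e\le b_e\text{ for all }e\}$. On $\mathcal Q$ every $\varphi_f$ is nonnegative, and an overloaded line has energy at least $\tau/2$.

Suppose $x\in\mathcal Q$, $V(x)<h$, and $x_e\ge a_e$ for some $e$. The other lines together have energy below $h-\frac34\tau\le\frac12\tau$, so none of them is overloaded. Hence $g_e(x_e)\le V(x)<h$, which forces $x_e<b_e$. It follows that $V\ge h$ on $\partial\mathcal Q$, so $C(h)\subset\mathcal Q$ is bounded.

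If such an $x$ were an equilibrium, it would solve the convex program for $W_e(x_e)$. Then $g_e'(x_e)=0$ with $a_e\le x_e<b_e$, which is impossible. Every equilibrium in $C(h)$ thus lies in the interior of $\mathcal P$ and equals $0$. Therefore $H\ge h$.

Finally, suppose $H=S_e<\frac54\tau$. Then $t_e\le\bar t_e$ by Lemma B.1(ii). The Hessian of $V$ at $x^e(t_e)$ is positive definite on $\{x_e=0\}$. Its Schur complement is $g_e''(t_e)$, which is negative by Lemma B.1(iii). So this equilibrium is a type-1 saddle. ∎

*Proof of part (b).* If $\eta=0$, a weakest line is a bridge, and $H=S=\tau$. Let $\eta>0$ be small and put $\varepsilon=\sqrt\eta$. All implied constants are absolute. We claim that

$$W_e(t)=(1+O(\varepsilon))\frac{t^2}{2R_e}\qquad\text{whenever}\quad\frac{t^2}{2R_e}\le2\eta\tau .\tag{B3}$$

If $\sum_{f\ne e}c_fx_f^2=O(\eta\tau)$, then (A2) gives $|x_f|=O(\varepsilon\mu_f)$ for $f\neq e$. Since $|\tan\theta_f|\le1/\mu_f$, (A1) gives

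$$\varphi_f(x_f)=(1+O(\varepsilon))\tfrac12c_fx_f^2,\qquad\varphi_f'(x_f)=(1+O(\varepsilon))c_fx_f .$$

This applies to the minimizer in (3), and yields the upper bound in (B3). By Lemma A.1(ii) it then applies to $x^e(t)$, and yields the lower bound.

We now bound $S$ from below. If $a_e^2/(2R_e)\le2\eta\tau$, then (B3) gives $S_e\ge\tau_e+W_e(a_e)\ge\Lambda-O(\varepsilon\eta\tau)$. Otherwise, choose $t<a_e$ with $t^2/(2R_e)=2\eta\tau$. Then $S_e\ge\tau+W_e(t)\ge\Lambda$.

For the upper bound, let $e$ attain $\Lambda$. Then $\tau_e\le(1+\eta)\tau$ and $a_e^2/(2R_e)\le\eta\tau$. Since $\bar t_e\le\frac54a_e$, (B3) gives $W_e\le2\eta\tau$ on $[0,\bar t_e]$. Hence $g_e(\bar t_e)<\frac54\tau$, and Lemma B.1(ii) shows that $t_e=a_e+y$ exists, with $y<z$. By (B1) and (B2),

$$0.86\,c_ey\le W_e'(t_e)\le6\eta\tau/a_e .$$

As $\tau\le c_ea_e^2$, we get $y=O(\eta a_e)$. Therefore $S_e\le\tau_e+W_e(t_e)\le\Lambda+O(\varepsilon\eta\tau)$. This is below $\frac54\tau$, so $H=S$ and (5) follows.

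Suppose now that all couplings equal $K$. We sharpen (B3) for $t\ge a_e$, the only range in which its precision was used. The quantities $c_fx_f$ in the minimizer of (3), and $\varphi_f'(x_f)$ in $x^e(t)$, form flows between the ends of $e$. These flows are acyclic, because they have the signs of the potential differences $x_f$.

No line therefore carries more than the total flow, which is $t/R_e$ or $W_e'(t)$, respectively. Both totals are $O(\eta\tau/a_e)$. Next, $c_f\ge2K\mu_f/\pi$, and (A2) gives $\tau\le K\min(\mu_f,\mu_e)^3\le K\mu_f^2a_e$. Hence $|x_f|=O(\eta\mu_f)$, and the argument holds with $\varepsilon=\eta$. ∎

## Appendix C. The barrier of a ring

We prove the formula for $H$ in Theorem 4.1, taking $K=1$. Let

$$Z=\{y:\max_iy_i-\min_iy_i\ge2\pi\}.$$

A path is *descending* if $V$ does not increase along it. Since $|M|<N\pi/2$, every state has $\max y_i>-\pi/2$ and $\min y_i<\pi/2$. On the cube $|y_i|\le\pi/2$ the potential is strictly convex, and $\theta$ is its only equilibrium. Reversing the orientation of the ring exchanges the families $y^+$ and $y^-$.

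**Step 1: moving one line.** We have $G_+=\pi-2\gamma_1+\sum_i(\gamma_i-\theta_i)$, so $G_+>0$ on $[0,j_+]$. Put

$$w_i=\gamma_i'=\big(1-(s_i+j)^2\big)^{-1/2},\qquad r_i=\frac{w_i'}{w_i}=\frac{s_i+j}{1-(s_i+j)^2}.$$

Then $r_1\ge\dots\ge r_N$, and $G_+'=w_1(\rho-1)$ with $\rho=\sum_{i\ge2}w_i/w_1$. (Such ratios are also used in [7].) The function $\rho$ is strictly decreasing or identically $N-1$. So $G_+$ first increases and then decreases, where either part may be empty. Since $G_+(0)>0$, it has at most one zero, with $G_+<0$ to its left and $G_+>0$ to its right.

For $j\in[j_-,0]$ consider the curve

$$\Gamma(j)=(q,\gamma_2,\dots,\gamma_N),\qquad q(j)=M-\sum_{i\ge2}\gamma_i=\pi-\gamma_1-G_+ .$$

It starts at $\Gamma(0)=\theta$. As $j$ decreases, $q$ increases and $dV/dq=\sin q-\sin\gamma_1$. There are two regimes.

- Where $j<0$ and $G_+>0$, we have $\gamma_1<q<\pi-\gamma_1$, so $V$ increases.
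- Where $G_+\le0$ and $\Gamma\notin Z$, we have $\pi-\gamma_1\le q<2\pi+\gamma_1$, so $V$ does not increase.

By (U), $H\le V(y^+(j))$ at the zero of $G_+$, if it exists. The same holds for $y^-$.

**Step 2: moving two lines.** Suppose

$$y_k\ge\pi/2,\qquad y_l\le-\pi/2,\qquad\sin y_k-s_k\le\sin y_l-s_l .$$

Raise $y_k$ and lower $y_l$ at equal rates. While $y_k-y_l<2\pi$, $\sin y_k$ decreases and $\sin y_l$ increases. This gives a descending path to $Z$.

Consequently, every $\Gamma(j)$ with $G_+(j)\le0$ is joined to $Z$ by a descending path. Indeed, follow $\Gamma$ until it meets $Z$ or $j=j_-$. In the latter case $y_N=-\pi/2$, and the move just described applies with $k=1$, $l=N$.

Now start at an equilibrium $y^\pm(j)$ and move the other way:

$$y_1=\pi-\gamma_1-t,\qquad y_N=-\pi-\gamma_N+t,\qquad0\le t\le\pi-2d,$$

where $d=(\gamma_1-\gamma_N)/2\in[0,\pi/2]$. Then

$$\frac{dV}{dt}=-2\cos\frac{\gamma_1+\gamma_N}2\,\big[\sin(t+d)-\sin d\big]\le0 .$$

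This path ends in the cube, and the segment from there to $\theta$ is descending. Together with Step 1, this proves

$$H\le V(y)\quad\text{for every }y\in\mathcal E.\tag{C1}$$

**Step 3: folding.** Define a continuous map $\Pi$ as follows. First sort the coordinates of $y$ in decreasing order. Then, for $1<i<N$, transfer any excess of $y_i$ above $\pi/2$ to $y_1$, and any excess below $-\pi/2$ to $y_N$. The map fixes $\theta$ and does not reduce $\max y_i-\min y_i$. Its image lies in the closed set

$$Y=\{y:y_1\ge\dots\ge y_N,\ |y_i|\le\pi/2\text{ for }1<i<N\}.$$

Sorting does not increase $V$, by the rearrangement inequality. The transfers do not increase $-\sum s_iy_i$, because $s_1\ge s_i\ge s_N$.

A line with excess $u\geq0$ contributes $\sin u$ to $-\sum\cos y_i$. For $u,v\ge0$ with $u+v\le2\pi$,

$$\sin u+\sin v-\sin(u+v)=4\sin\tfrac u2\sin\tfrac v2\sin\tfrac{u+v}2\ge0 .$$

Thus $V(\Pi y)\le V(y)$ if the total excess in each direction is at most $2\pi$. If either total is at least $2\pi$, then $\Pi y\in Z$.

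Hence, for any path from $\theta$ in $\{V<h\}$, the folded path stays in $\{V<h\}$ up to and including its first point in $Z$.

**Step 4: $C(h)$ meets $Z$ for every $h>H$.** Suppose not. Then $C(h)$ is bounded, so it contains an equilibrium $y\ne\theta$, with some loop flow $j$. By Step 3, also $\Pi y\in C(h)$.

Some line is overloaded at $y$. If lines are overloaded in both directions, Step 2 leads from $y$ to $Z$ within $C(h)$, a contradiction. By symmetry, we may therefore assume that all $y_i\ge-\pi/2$ and that some $y_k>\pi/2$.

Then $y_i\ge\gamma_i(j)$ for all $i$, and $y_k\ge\pi-\gamma_1(j)$. So $y'=\Pi y$ satisfies

$$y_1'\ge\pi-\gamma_1(j),\qquad\gamma_i(j)\le y_i'\le\pi/2\quad(i\ge2).$$

It follows that $\theta_1<y_1'\le M-\sum_{i\ge2}\gamma_i(j)$. Hence $y_1'=q(j')$ for some $j'\in[j,0)$, and

$$G_+(j')=\pi-\gamma_1(j')-y_1'\le0 .$$

With the first coordinate fixed and the others in $[-\pi/2,\pi/2]$, the potential is convex and has its minimum at $\Gamma(j')$. The segment from $y'$ to $\Gamma(j')$ is therefore descending. Step 2 continues it to $Z$, again a contradiction.

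**Step 5: the barrier is attained in $\mathcal E$.** On the hyperplane, consider the gradient flow

$$\dot y_i=s_i-\sin y_i+\frac1N\sum_k(\sin y_k-s_k).$$

Let $\mathcal A$ be the open basin of attraction of $\theta$. It contains $C(H)$. As in [3], $V\ge H$ on $\partial\mathcal A$. To see this, suppose a ball in $\{V<H\}$ meets $\mathcal A$. An orbit joins it to $\theta$ within $\{V<H\}$, so the whole ball lies in $C(H)\subset\mathcal A$.

The quantity $\Delta=y_1-y_N-2\pi$ satisfies $\dot\Delta\ge s_1-s_N-|\Delta|\ge-|\Delta|$. So $\{\Delta\ge0\}$ is forward invariant, and $Y\cap Z$ is disjoint from $\mathcal A$.

For $h>H$, take a path in $C(h)$ from $\theta$ to $Z$, fold it, and stop at its first point in $Z$. The resulting path meets the compact set $\partial\mathcal A\cap Y\cap\{\Delta\le0\}$ at a point where $V<h$. Letting $h\downarrow H$, we find a point $y$ of this set with $V(y)=H$. It minimizes $V$ on the invariant set $\partial\mathcal A$, so it is an equilibrium.

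Because $y\in Y$, we have $y_i=\gamma_i$ for $1<i<N$. Because $-\pi/2<y_1\le y_N+2\pi<5\pi/2$, the coordinate $y_1$ is one of $\gamma_1$, $\pi-\gamma_1$, $2\pi+\gamma_1$. The last two coincide if $\gamma_1=-\pi/2$.

Suppose $y_1=2\pi+\gamma_1$ with $\gamma_1>-\pi/2$. Then $\gamma_1\le y_N<\pi/2$, so $y_N=\gamma_N$ and all the $\gamma_i$ are equal. Every $\cos y_i$ is then positive. So $y$ is an attracting equilibrium, which cannot lie on $\partial\mathcal A$.

Hence $y_1\in\{\gamma_1,\pi-\gamma_1\}$, and symmetrically $y_N\in\{\gamma_N,-\pi-\gamma_N\}$. Since $y\ne\theta$, we conclude that $y\in\mathcal E$. With (C1), this proves $H=\min_{\mathcal E}V$. ∎

## Appendix D. Locating the saddles

**Rings.** Step 1 of Appendix C shows that $G_+$ has at most one zero, which bisection on $[j_-,0]$ finds. The function $G_-$ is treated symmetrically. For the third function,

$$G_\pm'=(w_1+w_N)(\tilde\rho-1),\qquad\tilde\rho=\frac{\sum_{1<i<N}w_i}{w_1+w_N}.$$

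If every $s_i$ equals $s_1$ or $s_N$, then $\tilde\rho$ is monotone or constant. Otherwise, note that

$$\frac{w_i''}{w_i}=F(r_i),\qquad F(r)=3r^2+\tfrac12\big(1+\sqrt{1+4r^2}\big),$$

and that $F$ is strictly convex.

At a critical point of $\tilde\rho$, the $w$-weighted mean of $r_i$ over $1<i<N$ equals its $w$-weighted mean over $i\in\{1,N\}$. At that point, $(\log\tilde\rho)''$ is the first weighted mean of $F(r_i)$ minus the second. This is negative, because $r_N\le r_i\le r_1$ and both inequalities are strict for some $i$.

Thus $\tilde\rho$ is unimodal, and $G_\pm$ is constant or has at most three intervals of strict monotonicity. This completes the proof of Theorem 4.1. Successive bisections locate the maximum of $\tilde\rho$, the solutions of $\tilde\rho=1$, and the zeros of $G_\pm$. If $G_\pm\equiv0$, then $V$ is constant along this curve of equilibria, and any one of them may be used.

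**General networks.** For each directed line with $\tau_e<\frac54\tau$, bisect the interval $[a_e,\bar t_e]$. At a trial point $t$, solve the convex program for $W_e(t)$. Move right if $W_e(t)<\tau/2$ and $g_e'(t)>0$, and move left otherwise.

By Lemma B.1(iii), the points at which one moves right form an initial interval. If $S_e<\frac54\tau$, the bisection converges to $t_e$. Otherwise Lemma B.1 shows that $g_e\ge\frac54\tau$ at the limit point. By Theorem 3.2, the least of these values of $g_e$, capped at $\frac54\tau$, equals $\min\{H,\frac54\tau\}$.
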